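\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\phi}{\varphi}
\newcommand\eset{\varnothing}
\newcommand\inv{^{-1}}
\newcommand\setm{\backslash}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\cG{\mathcal{G}}
\newcommand\fA{\mathfrak A}
\newcommand\fG{\mathfrak G}
\newcommand\fH{\mathfrak H}
\newcommand\fK{\mathfrak K}
\newcommand\fL{\mathfrak L}
\newcommand\fW{\mathfrak W}
\newcommand\CT{\mathbf{C}}
\newcommand\TT{\mathbf{T}}
\newcommand\bg{\mathbf{g}}
\newcommand\ct{\bar\tau}
\newcommand\Fix{\operatorname{Fix}}

\begin{document}

\begin{center}
{\large\sc A Complete Chromatic Reduction for Gain Graphs\\ and the Universal Tutte Invariant}\\[10pt]
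Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The edges of a gain graph carry elements of a group. Berthom\'e, Cordovil, Forge, Ventos, and Zaslavsky used deletion and contraction of neutral edges to expand a gain graph in two ways, which correspond to monomials and to falling factorials. We extend the first expansion to the edges with gains in any subgroup, with switching by that subgroup and with vertex weights, and we prove that the extension leaves no relations. We extend the second to every finite subgroup.

In particular, the weak chromatic group is a polynomial ring with one variable for each conjugacy class of finitely generated subgroups of the gain group. If neutral loops are not required to give zero, Nielsen classes take the place of subgroups. We deduce the universal Tutte invariant of weighted gain graphs, which solves a problem of Forge and Zaslavsky. We also find the gain groups for which coloring detects the whole weak chromatic group, and we compute the universal chromatic polynomials of the Catalan, Shi, and Linial graphs.
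\end{abstract}

\section{Introduction}

Deletion and contraction turn an ordinary graph into a combination of edgeless graphs, provided that graphs with loops are discarded. The combination is unique, and so the chromatic polynomial determines every invariant that obeys the same rules. If loops are kept, the process stops at graphs without links. Tutte \cite{Tutte} proved that these too are independent, which gives a universal invariant with one variable for each one-vertex graph.

In a \emph{gain graph} each oriented edge has a \emph{gain} in a group $\fG$. Berthom\'e, Cordovil, Forge, Ventos, and Zaslavsky carried the chromatic reduction over to gain graphs by operating on the neutral edges, those of gain $1$. Their main results express a gain graph through graphs with no neutral edges \cite[Theorem 4.2]{ECR} and through graphs with all neutral links \cite[Theorem 4.3]{ECR}. Most invariants of interest are also unchanged by switching, and for them these reductions stop too soon. Even the graphs without links are dependent. For instance, if $B(a,b,\ldots)$ is a vertex with loops of integral gains $a,b,\ldots$, it turns out that
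\begin{equation}\label{E:gcd}
B(a,b)=B(a)+B(b)-B(\gcd(a,b))
\end{equation}
in the \emph{weak chromatic group}, the universal domain for such invariants. The structure of that group is not determined in \cite{ECR}. Later, Forge and Zaslavsky \cite{FZ} constructed a large Tutte invariant of gain graphs with vertex weights. They asked for the universal one, and remarked that the question is open even without weights.

We settle both matters with one theorem. Fix a subgroup $\fK\leq\fG$. Permit switching by $\fK$, and deletion-contraction of the links whose gains lie in $\fK$. Theorem \ref{main} gives an explicit basis of the resulting group, with or without nullity on neutral loops, and expands every weighted gain graph in that basis. The case of trivial $\fK$ without weights is the first reduction of \cite{ECR}. The case $\fK=\fG$ without weights says that
\begin{equation}\label{E:X}
X(\Phi)=\sum_{S\subseteq E}(-1)^{|S|}\prod_{C\text{ a component of }(V,S)}x_{\fH(C)}
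\end{equation}
is an isomorphism of the weak chromatic group with a polynomial ring. Here $\fH(C)$ is the group of gains of closed walks at a vertex of $C$, taken up to conjugacy. A suitable choice of weights gives the invariant sought by Forge and Zaslavsky (Theorem \ref{top}). The second reduction of \cite{ECR} extends, for unweighted graphs, to every finite $\fK$ (Theorem \ref{second}).

The closest earlier work, besides \cite{ECR,FZ}, is Zaslavsky's \cite{TFS}. He showed that colorations from a finite $\fG$-set are counted by \eqref{E:X} with numbers of fixed points in place of the variables. Thus the formula \eqref{E:X} is essentially his; our contribution in that case is that there are no other invariants. White extended Zaslavsky's count to Burnside rings \cite{White2}. He also announced a universal Tutte invariant of group-invariant hypergraphs \cite{White}; we know only the abstract, which does not describe the invariant. For Tutte polynomials of signed graphs see \cite{GLRV}, and for weights without gains see \cite{NW} and the recent \cite{KNSV}. Our proof borrows two ideas. The change of basis by subset expansion goes back to Tutte \cite{Tutte}. Comparing the contractions of two parallel links is how Bollob\'as and Riordan treated ribbon graphs \cite{BR}; for gain graphs it produces Whitehead automorphisms, as in \cite{CV}.

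The paper runs as follows. Sections \ref{defs}--\ref{addition} contain the general theory. Section \ref{wci} specializes it to weak chromatic invariants and compares them with coloring. Section \ref{ordered} treats the problem of Forge and Zaslavsky, and Section \ref{examples} treats the Catalan, Shi, and Linial graphs.

\section{Basic definitions}\label{defs}

Graphs are finite and may have multiple edges. An edge is a \emph{loop} if its endpoints coincide and a \emph{link} if they do not. Every edge, even a loop, has two ends and two orientations.

We fix a group $\fG$, a subgroup $\fK$, and an abelian semigroup $\fW$ on which $\fK$ acts on the right by automorphisms. We write $\fW$ additively. It need not have a zero, so $\fW+\fW$ may be smaller than $\fW$.

A \emph{weighted gain graph} $\Phi$ is a graph $(V,E)$ with a gain $\phi(e)\in\fG$ for each oriented edge and a weight $h(v)\in\fW$ for each vertex. Opposite orientations have inverse gains. Usually we just say ``graph''. The \emph{unweighted} case is that in which $\fW$ has one element.

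An edge is \emph{neutral} if its gain is $1$, \emph{inner} if its gain is in $\fK$, and \emph{outer} if its gain is not in $\fK$. The set of inner edges is $I=I(\Phi)$. For $S\subseteq I$, the graph $\Phi|S$ is obtained by deleting $I\setm S$; it keeps all vertices and all outer edges. A graph is \emph{reduced} if it has no inner links.

\emph{Switching} by $\eta:V\to\fK$ changes the gain of an edge $e$ from $u$ to $v$ into $\eta(u)\inv\phi(e)\eta(v)$, and the weight of $v$ into $h(v)\eta(v)$. It preserves the set of inner edges and the set of neutral loops. We write $\Phi\cong\Psi$ if some switching of $\Phi$ is isomorphic to $\Psi$, gains and weights included.

Let $F$ be a forest of inner links. To form the \emph{contraction} $\Phi/F$, switch so that $F$ is neutral, shrink each component of $F$ to a vertex, and give that vertex the sum of the weights in the component. Two switchings that make $F$ neutral differ by a function that is constant on each component of $F$. Hence $\Phi/F$ is well defined up to $\cong$. Up to $\cong$, contraction can be done one link at a time and commutes with deletion.

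Two lists in $\fK^r$ are \emph{Nielsen equivalent} if one can be turned into the other by permuting entries, inverting an entry, and replacing $g_j$ by $g_i\inv g_j$ with $i\neq j$. By combining these moves one can multiply an entry, on either side, by any word in the other entries. Equivalent lists generate the same subgroup.

For a subgroup $\fH\leq\fK$, let $\equiv_\fH$ be the equivalence relation on $\fW+\fW$ generated by
\[
a+b\ \equiv_\fH\ ag+b\qquad(a,b\in\fW,\ g\in\fH).
\]

\section{Chromatic relations and contraction classes}\label{relations}

Let $\cG$ be the set of graphs up to $\cong$. The free abelian group $\bbZ\cG$ is a commutative ring under disjoint union. The \emph{Tutte group} $\TT$ is its quotient by the relations
\begin{equation}\label{E:dc}
\Phi=(\Phi\setm e)-(\Phi/e)\qquad\text{for an inner link }e.
\end{equation}
The \emph{chromatic group} $\CT$ is the quotient of $\TT$ by the relations
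\begin{equation}\label{E:null}
\Phi=0\qquad\text{if $\Phi$ has a neutral loop}.
\end{equation}
Both inherit the ring structure. Without weights, $\CT$ is the neutral chromatic group of \cite{ECR} when $\fK=\{1\}$ and the weak chromatic group when $\fK=\fG$. (We identify isomorphic graphs. For labelled graphs see Section \ref{final}.)

Our first step replaces these relations by identifications of one graph with another. Let $\sim$ be the equivalence relation on $\cG$ generated by $\Phi\sim\Phi/e$ for inner links $e$. Let $\approx$ be generated by $\sim$ together with $\Phi\approx\Phi\setm e$ for neutral loops $e$. Define a ring endomorphism of $\bbZ\cG$ by
\[
\sigma(\Phi):=\sum_{S\subseteq I}(-1)^{|S|}\,\Phi|S .
\]

\begin{lem}\label{sigma}
The map $\sigma$ induces ring isomorphisms $\TT\to\bbZ(\cG/{\sim})$ and $\CT\to\bbZ(\cG/{\approx})$.
\end{lem}

\begin{proof}
The sum of $(-1)^{|R|+|S|}$ over all $S$ with $R\subseteq S\subseteq I$ is $1$ if $R=I$ and $0$ otherwise. Thus $\sigma^2$ is the identity.

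Fix an inner edge $e$, and for $S\subseteq I\setm e$ put $\Psi_S:=\Phi|(S\cup e)$. Summing over these $S$,
\[
\sigma(\Phi)=\sum(-1)^{|S|}\big[(\Psi_S\setm e)-\Psi_S\big],\qquad
\sigma(\Phi\setm e)=\sum(-1)^{|S|}(\Psi_S\setm e).
\]
If $e$ is a link, also $\sigma(\Phi/e)=\sum(-1)^{|S|}(\Psi_S/e)$. Therefore
\begin{align*}
\sigma\big(\Phi-(\Phi\setm e)+(\Phi/e)\big)&=-\sum(-1)^{|S|}\big[\Psi_S-(\Psi_S/e)\big],\\
\sigma\big(\Phi-(\Phi/e)\big)&=-\sum(-1)^{|S|}\big[\Psi_S-(\Psi_S\setm e)+(\Psi_S/e)\big].
\end{align*}
So $\sigma$ interchanges the subgroup of relations that defines $\TT$ with the one that defines $\bbZ(\cG/{\sim})$. If $e$ is a neutral loop, then
\[
\sigma(\Phi)=-\sum(-1)^{|S|}\big[\Psi_S-(\Psi_S\setm e)\big],\qquad
\sigma\big(\Phi-(\Phi\setm e)\big)=-\sum(-1)^{|S|}\Psi_S .
\]
So $\sigma$ also interchanges the subgroups of additional relations that define $\CT$ and $\bbZ(\cG/{\approx})$.
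\end{proof}

\section{The complete reduction}\label{reduction}

It remains to find the equivalence classes. Each contains a reduced graph, so we describe what can be observed in a reduced graph $\Theta$.

Call a vertex $v$ \emph{flexible} if $h(v)\in\fW+\fW$ and \emph{rigid} otherwise. A rigid vertex cannot arise from contracting a link. In the unweighted case all vertices are flexible. If $v$ is flexible, let $\fH_v$ be the group generated by the gains of the inner loops at $v$. If $v$ is rigid, let $\fH_v:=\{1\}$. The \emph{fine profile} of $\Theta$ consists of:
\begin{enumerate}
\item[(P1)] the graph formed by $V$ and the outer edges, in which an edge $e$ oriented from $u$ to $v$ is labelled by the double coset $\fH_u\phi(e)\fH_v$;
\item[(P2)] at each flexible vertex $v$, the Nielsen class of the list of gains of its inner loops, and the class of $h(v)$ under $\equiv_{\fH_v}$;
\item[(P3)] at each rigid vertex $v$, the weight $h(v)$ and the multiset of gain pairs $\{g,g\inv\}$ of its inner loops.
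\end{enumerate}
To get the \emph{coarse profile}, replace the Nielsen class in (P2) by the group $\fH_v$ and omit the neutral loops from (P3).

Switching by $\eta$ acts on profiles. It conjugates the loop data at $v$ by $\eta(v)$, multiplies the weight data at $v$ by $\eta(v)$, and sends a double coset $D$ to $\eta(u)\inv D\eta(v)$. A \emph{fine} or \emph{coarse type} is a profile of that kind up to switching and isomorphism. A type is \emph{connected} if its graph (P1) is. Every type is uniquely a disjoint union of connected types. Hence the free abelian group on the types is the polynomial ring over $\bbZ$ whose variables are the connected types.

\begin{thm}\label{main}
Let $\fG$, $\fK$, and $\fW$ be arbitrary.
\begin{enumerate}
\item[\rm(a)] For a graph $\Phi$ and a maximal forest $F$ of inner links, the fine type $\tau(\Phi)$ and the coarse type $\ct(\Phi)$ of $\Phi/F$ are independent of $F$.
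\item[\rm(b)] The formulas
\[
U(\Phi):=\sum_{S\subseteq I}(-1)^{|S|}\tau(\Phi|S),\qquad
X(\Phi):=\sum_{S\subseteq I}(-1)^{|S|}\ct(\Phi|S)
\]
define isomorphisms of\/ $\TT$ and $\CT$ onto the polynomial rings over $\bbZ$ in the connected fine types and the connected coarse types, respectively.
\item[\rm(c)] For each fine type choose a graph of that type with the fewest inner edges. These graphs form a basis of\/ $\TT$. The same holds for coarse types and $\CT$.
\end{enumerate}
\end{thm}

The proof rests on one operation on reduced graphs. Choose a flexible vertex $v$, a decomposition $h(v)=a+b$, an oriented inner loop $f$ at $v$ with gain $g$, and a set $Z$ of ends at $v$ of edges other than $f$. The corresponding \emph{exchange} replaces $h(v)$ by $ag+b$. It multiplies the gain of each oriented edge on the left by $g\inv$ if the initial end is in $Z$, and on the right by $g$ if the final end is in $Z$.

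\begin{lem}\label{exchange}
Suppose all inner links of\/ $\Psi$ have the same endpoints, and $e,f$ are two of them. Then, up to $\cong$, the graphs $\Psi/e$ and $\Psi/f$ differ by an exchange. Every exchange arises in this way. An exchange preserves the fine profile.
\end{lem}

\begin{proof}
Let the endpoints be $u$ and $v$, and switch so that $e$ is neutral. Let $a=h(u)$ and $b=h(v)$, let $g$ be the gain of $f$ from $u$ to $v$, and let $Z$ be the set of ends at $u$ of edges other than $e,f$. In $\Psi/e$ the new vertex has weight $a+b$ and $f$ is a loop of gain $g$.

To contract $f$ instead, switch by $g$ at $u$ and by $1$ elsewhere. The new vertex gets weight $ag+b$. The edge $e$ becomes a loop of gain $g\inv$, which after reversal is a copy of the loop $f$ of $\Psi/e$. The other gains change exactly as in the exchange.

Conversely, given the data of an exchange, split $v$ into a vertex $u$ of weight $a$ and a vertex $v$ of weight $b$. Move $Z$ and the initial end of $f$ to $u$, and join $u$ to $v$ by a new neutral link $e$. This is the required $\Psi$.

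Finally, an exchange keeps the gain $g$ of $f$ and multiplies some other inner loop gains at $v$ by $g^{\pm1}$. So it preserves the Nielsen class and $\fH_v$. Since $g\in\fH_v$, it preserves the double cosets and the class of the weight.
\end{proof}

\begin{lem}\label{realize}
Let $\Theta$ and $\Theta'$ be reduced. If they have the same fine type, then $\Theta\sim\Theta'$. If they have the same coarse type, then $\Theta\approx\Theta'$.
\end{lem}

\begin{proof}
After switching and relabelling we may assume the profiles are equal. By Lemma \ref{exchange}, exchanges do not leave a $\sim$-class. Let $v$ be flexible.

An exchange with $Z=\eset$ changes the weight from $a+b$ to $ag+b$ and changes nothing else. Here $g$ may be the gain of any inner loop at $v$ in either orientation. By repeating this with the same $b$ we reach $ak+b$ for any $k\in\fH_v$. Therefore we can replace $h(v)$ by any weight in its $\equiv_{\fH_v}$-class while fixing all gains.

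Now let $Z$ consist of a single end. Perform the exchange and then restore the weight, which is possible because $\fH_v$ has not changed. The only effect is that the gain of one edge, oriented away from that end, is multiplied on the left by $g\inv$. Applied to the two ends of an outer edge, where these are at flexible vertices, such steps move its gain to any element of its double coset. Applied to an inner loop, such a step is the Nielsen move $g_j\mapsto g_i\inv g_j$. The other two Nielsen moves only renumber or reorient loops. At rigid vertices the weights and inner loops already agree. Thus equal fine profiles imply $\Theta\sim\Theta'$.

Suppose only the coarse profiles are equal. At a flexible vertex the lists of inner loop gains, $\bg\in\fK^r$ and $\bg'\in\fK^s$, generate the same group. Hence the three lists
\[
(\bg,1,\ldots,1),\qquad(\bg,\bg'),\qquad(1,\ldots,1,\bg')
\]
of length $r+s$ are Nielsen equivalent. At a rigid vertex only the number of neutral loops can differ. So adding neutral loops to $\Theta$ and $\Theta'$ makes their fine profiles equal.
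\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Any two maximal forests of $(V,I)$ are connected by a sequence of single-edge replacements. So it suffices to compare $F=F_0\cup e$ with $F'=F_0\cup f$. In $\Psi:=\Phi/F_0$ both $\{e\}$ and $\{f\}$ are maximal inner forests, so all inner links have the same endpoints. By Lemma \ref{exchange}, $\Phi/F$ and $\Phi/F'$ have the same fine type, and hence the same coarse type.

(b) Any inner link $e$ lies in a maximal inner forest, so by (a) the graphs $\Phi$ and $\Phi/e$ have the same types. Deleting a neutral loop from $\Phi$ deletes one from $\Phi/F$, which does not alter the coarse profile. Thus $\tau$ is constant on $\sim$-classes and $\ct$ on $\approx$-classes. Since $\Phi\sim\Phi/F$, Lemma \ref{realize} shows that they separate the classes. Now apply Lemma \ref{sigma}.

(c) Let $m(\tau)$ be the least number of inner edges in a graph of type $\tau$, and let $\Theta_\tau$ attain it. The image of $\Theta_\tau$ under the isomorphism in (b) is $(-1)^{m(\tau)}\tau$ plus a combination of types with smaller $m$. By induction on $m$ these images form a basis.
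\end{proof}

\begin{example}
Take $\fK=\{1\}$ and no weights. A coarse type is then a gain graph with no neutral edges, and $X$ fixes such a graph. Writing $E_0$ for the set of neutral edges, we obtain
\[
\Phi=\sum_{S\subseteq E_0}(-1)^{|S|}\big[(\Phi/S)\setm E_0\big]\quad\text{in }\CT.
\]
This is \cite[Theorem 4.2]{ECR}, and Theorem \ref{main} adds that the expansion is unique.
\end{example}

\begin{example}
Rigid vertices do behave differently. Let $\fG=\fK=\bbZ$ act trivially on the positive integers under addition. Compare a vertex carrying one loop of gain $5$ with a vertex of the same weight carrying two such loops. They are equal in $\CT$ if the weight is at least $2$, but not if it is $1$.
\end{example}

\section{Addition and contraction}\label{addition}

We turn to the analog of falling factorials. In this section there are no weights and $\fK$ is finite.

A \emph{$\fK$-partition} of $V$ is a set $B\subseteq V\times\fK\times V$ such that
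\begin{itemize}
\item $(v,1,v)\in B$ for every $v$;
\item $(u,g,v)\in B$ implies $(v,g\inv,u)\in B$;
\item $(u,g,v),(v,g',w)\in B$ imply $(u,gg',w)\in B$.
\end{itemize}
For trivial $\fK$ this is an ordinary partition. We say $B$ \emph{contains} an inner edge $e$ from $u$ to $v$ if $(u,\phi(e),v)\in B$. It is \emph{stable} in $\Phi$ if it contains no inner edge of $\Phi$. Let $\Phi\langle B\rangle$ be the graph with the vertices and outer edges of $\Phi$ and with one inner edge for each triple in $B$.

\begin{thm}\label{second}
The free abelian group on the coarse types has a basis $\{\tau^\sharp\}$, indexed by the coarse types, such that for every graph $\Phi$,
\begin{equation}\label{E:sharp}
\ct(\Phi)=\sum_{B\text{ containing }I(\Phi)}\ct(\Phi\langle B\rangle)^\sharp .
\end{equation}
In this basis every graph has nonnegative coefficients:
\[
X(\Phi)=\sum_{B\text{ stable in }\Phi}\ct(\Phi\langle B\rangle)^\sharp .
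\]
\end{thm}

\begin{lem}\label{redundant}
The coarse type is unchanged by adding an edge from $u$ to $v$ whose gain is the product of the gains along a walk of inner edges from $u$ to $v$.
\end{lem}

\begin{proof}
A maximal inner forest $F$ remains maximal. Switch so that it is neutral. In $\Phi/F$ the new edge is a loop at a vertex $w$, and its gain is a product of gains of inner loops at $w$. So $\fH_w$ is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Put $\zeta(\Phi):=\sum\ct(\Phi\langle B\rangle)$, summed over the $\fK$-partitions that contain $I(\Phi)$. This is unchanged by isomorphism, switching, and deletion of a neutral loop.

Let $e$ be a neutral link from $u$ to $v$. If $B$ contains $e$, then membership of a triple in $B$ is unaffected by replacing $u$ by $v$ in its first or last place. So these $B$ are exactly the preimages of the $\fK$-partitions $B'$ of $V(\Phi/e)$, and $B$ contains $I(\Phi)$ if and only if $B'$ contains $I(\Phi/e)$. Contracting a neutral link $uv$ of $\Phi\langle B\rangle$ gives $(\Phi/e)\langle B'\rangle$ with some inner edges repeated. By Lemma \ref{redundant}, $\zeta(\Phi)=\zeta(\Phi/e)$.

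Thus $\zeta$ is constant on $\approx$-classes, and it defines an endomorphism of the free abelian group on the coarse types. Let $\Phi$ be reduced. The smallest $B$ that contains $I(\Phi)$ contributes $\ct(\Phi)$, by Lemma \ref{redundant}. Every other $B$ contributes a type with fewer vertices, or with the same number of vertices and a larger value of $\sum_v|\fH_v|$. As $\fK$ is finite, some power of $\zeta-\mathrm{id}$ annihilates any given type. Hence $\zeta$ is invertible.

Define $\tau^\sharp:=\zeta\inv(\tau)$. Applying $\zeta\inv$ to the definition of $\zeta$ gives \eqref{E:sharp}. Consequently,
\[
X(\Phi)=\sum_B\ct(\Phi\langle B\rangle)^\sharp\sum_{\substack{S\subseteq I\\ B\text{ contains }S}}(-1)^{|S|},
\]
and the inner sum is $1$ if $B$ is stable and $0$ if not.
\end{proof}

Suppose $\fK=\{1\}$. A graph with all neutral links and no neutral loops has just one stable partition. So $\tau^\sharp$ is the image under $X$ of the graph $\tau$ with all neutral links added, and Theorem \ref{second} becomes \cite[Theorem 4.3]{ECR}. At the other extreme, $\fK=\fG$, we evaluate $\tau^\sharp$ in Proposition \ref{falling}.

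\section{Weak chromatic invariants and coloring}\label{wci}

Now let $\fK=\fG$, with no weights. There are no outer edges, so a connected type has one vertex. A connected fine type is a Nielsen class up to simultaneous conjugation. A connected coarse type is a conjugacy class of finitely generated subgroups $\fH$; we write $x_\fH$ for the corresponding variable. Then $X$ is given by \eqref{E:X}.

A \emph{weak chromatic invariant} in the sense of \cite[Section 5]{ECR} is the same as a homomorphism from $\CT$ to an abelian group. (The additional requirement there, invariance under simplification, is automatic by \cite[Proposition 5.2]{ECR}.) Theorem \ref{main} therefore classifies these invariants.

\begin{cor}\label{classification}
The weak chromatic invariants with values in an abelian group $\fA$ are obtained from \eqref{E:X} by assigning arbitrary values in $\fA$ to the monomials in the $x_\fH$. Different assignments give different invariants. The multiplicative invariants with values in a commutative ring, and with value $1$ on the empty graph, are obtained by assigning arbitrary values to the variables. \qed
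\end{cor}

For instance, the total chromatic polynomial of \cite{ECR} has $x_{\{1\}}=q$ and all other variables equal to $z$. Equation \eqref{E:gcd} follows by applying $X$ to both sides.

Nielsen classes cannot be dispensed with in $\TT$. If $\fG=\bbZ_5$, a loop of gain $1$ and a loop of gain $2$ generate the same group, but their fine types differ.

Let $Q$ be a finite set with a right action of $\fG$. A map $s:V\to Q$ is a \emph{proper $Q$-coloration} if $s(v)\neq s(u)\phi(e)$ for every edge $e$ from $u$ to $v$. Zaslavsky \cite{TFS} proved that the number of these is the value of \eqref{E:X} at
\[
x_\fH=|\Fix_Q\fH|,
\]
the number of points of $Q$ fixed by all of $\fH$. We call this substitution \emph{evaluation at $Q$}.

Whether such evaluations see everything is a question about the group. One calls $\fG$ \emph{subgroup conjugacy separable} if any two nonconjugate finitely generated subgroups have nonconjugate images in some finite quotient. Finite groups have this property, and so do free groups and virtually polycyclic groups; see \cite{BB}.

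\begin{prop}\label{separable}
Elements of\/ $\CT$ are determined by their evaluations at finite $\fG$-sets if and only if\/ $\fG$ is subgroup conjugacy separable.
\end{prop}

\begin{proof}
Suppose nonconjugate finitely generated subgroups $\fH,\fH'$ have conjugate images in every finite quotient. Then $x_\fH-x_{\fH'}$ vanishes at every $Q$, although by Theorem \ref{main} it represents a nonzero element of $\CT$.

Conversely, assume separability. Let $P$ be a nonzero polynomial in distinct variables $x_{\fH_1},\ldots,x_{\fH_m}$. By intersecting kernels we find one finite quotient in which the images $\bar\fH_i$ are pairwise nonconjugate. Number them by nondecreasing order, and let $Q_j$ be the set of right cosets of $\bar\fH_j$. The group $\fH_i$ fixes a point of $Q_j$ exactly when $\bar\fH_i$ is conjugate to a subgroup of $\bar\fH_j$. This holds for $i=j$ and fails for $i>j$. So the matrix $M=(|\Fix_{Q_j}\fH_i|)$, which is part of Burnside's table of marks, is nonsingular.

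If $Q$ consists of $n_j$ copies of each $Q_j$, the evaluation of $P$ at $Q$ is $P(M\mathbf n)$. This is a nonzero polynomial in $\mathbf n$, so it is nonzero at some nonnegative integer vector.
\end{proof}

\begin{prop}\label{falling}
Let $\fG$ be finite. For a subgroup $\fH$ put
\[
y_\fH:=\sum_{\fL\geq\fH}\mu(\fH,\fL)\,x_\fL ,
\]
where $\mu$ is the M\"obius function of the subgroup lattice, and let $\nu_\fH$ be the index of $\fH$ in its normalizer. Then, with $\fH$ running over representatives of the conjugacy classes,
\[
\Big(\prod_\fH x_\fH^{m_\fH}\Big)^{\sharp}=\prod_\fH\ \prod_{j=0}^{m_\fH-1}(y_\fH-j\nu_\fH).
\]
\end{prop}

\begin{proof}
By Proposition \ref{separable} it suffices to evaluate at a finite $Q$. A map $s:V\to Q$ defines the $\fG$-partition $B(s):=\{(u,g,v):s(u)g=s(v)\}$. A map with $B(s)\supseteq B$ is determined by its value at one vertex $v$ of each component of $\Phi\langle B\rangle$, and that value may be any point fixed by $\{g:(v,g,v)\in B\}$. So $\ct(\Phi\langle B\rangle)$ evaluates to the number of $s$ with $B(s)\supseteq B$. By \eqref{E:sharp} and downward induction on $B$, the element $\ct(\Phi\langle B\rangle)^\sharp$ evaluates to the number with $B(s)=B$.

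Take $B=\{(v,g,v):v\in V,\ g\in\fH_v\}$, where each $\fH$ occurs $m_\fH$ times among the $\fH_v$. Then $B(s)=B$ means that the values $s(v)$ lie in distinct orbits and have stabilizers exactly $\fH_v$. There are $y_\fH$ points with stabilizer $\fH$. An orbit that contains one of them contains exactly $\nu_\fH$, and all its stabilizers are conjugate to $\fH$. Choosing the values one at a time gives the product.
\end{proof}

\section{Ordered gains and the universal Tutte invariant}\label{ordered}

We recall the setting of \cite{FZ}. The group $\fG$ is lattice ordered and acts on $\fW$. A graph may have \emph{half edges}, with one end, and \emph{loose edges}, with none; these carry no gains. A link $e$ with endpoints $u,v$ is contracted by the \emph{top rule}: one uses the unique switching $\eta$ that makes $e$ neutral, has $\eta(u)\wedge\eta(v)=1$, and equals $1$ elsewhere.

A \emph{Tutte invariant} is an isomorphism-invariant function $f$, with values in a commutative ring, that is multiplicative on components, equals $1$ on the empty graph, and satisfies
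\[
f(\Phi)=f(\Phi\setm e)+f(\Phi/e)\qquad\text{for every link }e .
\]
We let each loose edge contribute its own factor, as it does in the polynomial of \cite{FZ}. Switching invariance is not required, so Theorem \ref{main} does not apply directly. We shall see that the axioms force a definite amount of it.

For a subgroup $\fH$ define
\[
\widehat\fH:=\Big\{c\in\fG:\ \bigwedge A\leq c\leq\bigvee A\ \text{ for some finite nonempty }A\subseteq\fH\Big\}.
\]
This is a subgroup, because multiplication distributes over meets and joins and inversion interchanges them.

Given a connected graph $C$, contract a spanning tree by the top rule. The result is described by a triple $(\bg,w,k)$: the list of loop gains, the weight, and the number of half edges. Write $\langle\bg\rangle$ for the group generated by $\bg$. Call $(\bg,w,k)$ and $(\bg',w',k')$ \emph{similar} if $k=k'$ and either
\begin{enumerate}
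\item[(S1)] $w=w'\notin\fW+\fW$, and $\bg'$ equals $\bg$ up to order and inversion of entries; or
\item[(S2)] $w,w'\in\fW+\fW$, and there is $c\in\widehat{\langle\bg\rangle}$ such that $c\inv\bg c$ is Nielsen equivalent to $\bg'$ and $wc\equiv_{\langle\bg'\rangle}w'$.
\end{enumerate}

\begin{thm}\label{top}
Similarity is an equivalence relation, and the class $[C]$ of the triple of $C$ does not depend on the spanning tree. Take a variable $y$ and one variable for each class, and define
\[
Y(\Phi):=y^{l}\sum_{S}\prod_C x_{[C]} .
\]
Here $l$ is the number of loose edges, $S$ runs over all sets of links and loops, and $C$ runs over the components of the spanning subgraph formed by $S$ and all half edges.

Every substitution for the variables in $Y$ gives a Tutte invariant, and every Tutte invariant arises from exactly one substitution.
\end{thm}

The idea is to store the top rule in the weights. Let $\fW':=\fW\times\bbZ_{\geq0}\times\fG$, with
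\[
(w,k,t)+(w',k',t'):=(w+w',\,k+k',\,t\wedge t'),\qquad(w,k,t)g:=(wg,k,tg).
\]
This is an abelian semigroup on which $\fG$ acts by automorphisms. Since $k=k+0$ and $t=t\wedge t$, a triple lies in $\fW'+\fW'$ if and only if its first entry lies in $\fW+\fW$.

\begin{lem}\label{hull}
For $w,w'\in\fW+\fW$, we have $(w,k,t)\equiv_\fH(w',k',t')$ if and only if $w\equiv_\fH w'$, $k=k'$, and $t\inv t'\in\widehat\fH$.
\end{lem}

\begin{proof}
The relation on $\fW'+\fW'$ is generated by the steps
\begin{equation}\label{E:step}
(a+b,\,k,\,s\wedge s')\ \equiv_\fH\ (ag+b,\,k,\,sg\wedge s')\qquad(g\in\fH).
\end{equation}
Since $(s\wedge s')(g\wedge1)\leq sg\wedge s'\leq(s\wedge s')(g\vee1)$, a step multiplies the third entry on the right by an element of $\widehat\fH$. This proves necessity.

For sufficiency, first take $s=t\vee tg\inv$ and $s'=t$. Then both third entries in \eqref{E:step} equal $t$. Hence the first entry can be moved within its $\equiv_\fH$-class while the others stay fixed, and we may assume $w'=w$.

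Next let $p\leq t$. Apply \eqref{E:step} with $s=t$ and $s'=p$, and restore the first entry. This gives $(w,k,p)\equiv_\fH(w,k,p\wedge tg)$. As $p\wedge tg\leq t$, we may repeat the step, so
\[
(w,k,p)\equiv_\fH\Big(w,\,k,\,p\wedge\bigwedge_{g\in A}tg\Big)
\]
for every finite nonempty $A\subseteq\fH$. Because $t\inv t'\in\widehat\fH$, we can choose $A$ with $\bigwedge_{g\in A}tg\leq t'$. Then the right side is the same for $p=t$ as for $p=t\wedge t'$. Thus $(w,k,t)\equiv_\fH(w,k,t\wedge t')$. By symmetry the same holds for $(w,k,t')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
Loose edges are untouched by deletion and contraction of links, so they contribute one free variable $y$. We now omit them.

Given a graph in the sense of \cite{FZ}, remove its half edges and give each vertex $v$ the weight $(h(v),k_v,1)\in\fW'$, where $k_v$ is the number of half edges at $v$. Take $\fK=\fG$. Every $\fW'$-weighted graph has exactly one switching function that makes all third entries $1$. So our construction is a bijection from isomorphism classes of the original graphs to $\cong$-classes of $\fW'$-weighted graphs.

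The bijection respects disjoint union and deletion. It also respects contraction: if we contract a link $uv$ using the switching $\eta$ of the top rule, the new vertex has third entry $\eta(u)\wedge\eta(v)=1$. Therefore $f$ is a Tutte invariant if and only if $(-1)^{|V|}f$ defines a ring homomorphism on the Tutte group $\TT$ with weights $\fW'$.

By Theorem \ref{main}, the Tutte invariants are thus in bijection with the substitutions in $(-1)^{|V|}U$. A component with $n$ vertices and $n-1+r$ edges contributes the sign $(-1)^{r-1}$ to its term. Its fine type determines $r$, so the sign can be absorbed in the variable. That gives $Y$, with variables indexed by the connected fine types.

It remains to show that two triples are similar just when the corresponding one-vertex graphs have the same fine type. Equality of types means that, for some $c\in\fG$, the vertex with loop gains $c\inv\bg c$ and weight $(wc,k,c)$ has the same profile as the vertex with loop gains $\bg'$ and weight $(w',k',1)$.

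For rigid vertices this forces $c=1$ and amounts to $k=k'$ and (S1). For flexible vertices, Lemma \ref{hull} shows that it means the following: $c\inv\bg c$ is Nielsen equivalent to $\bg'$, $wc\equiv_{\langle\bg'\rangle}w'$, $k=k'$, and $c\in\widehat{\langle\bg'\rangle}$. Conjugation preserves the order, so $\widehat{\langle\bg'\rangle}=c\inv\widehat{\langle\bg\rangle}c$. Hence the last condition is equivalent to $c\in\widehat{\langle\bg\rangle}$, and we have (S2).
\end{proof}

On graphs without half or loose edges, the total dichromatic polynomial of \cite{FZ} is the following substitution. If $\bg$ has length $r$, the variable of $(\bg,w,0)$ becomes $v^ru_w$ when all entries of $\bg$ are neutral, and $v^{r-1}z$ otherwise. So that polynomial forgets the gains and weights of every unbalanced component. In the integer-lattice example of \cite{FZ} we can list exactly what should be remembered.

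\begin{cor}\label{lattice}
Let $\fG=\bbZ^d$ act by translation on $\fW=(\bbZ^d,\max)$. The variables of the universal Tutte invariant, other than $y$, correspond to the quadruples $(r,k,\fH,\bar w)$. Here $r,k\geq0$, the subgroup $\fH\leq\bbZ^d$ has rank at most $r$, and $\bar w$ is an integer vector indexed by the coordinates on which $\fH$ vanishes identically.
\end{cor}

\begin{proof}
Every weight is in $\fW+\fW$, and conjugation is trivial. Any surjection $\bbZ^r\to\fH$ splits, so two of them differ by an element of $GL_r(\bbZ)$. That group is generated by the Nielsen moves. Thus a Nielsen class is determined by $r$ and $\fH$.

Let $J$ be the set of coordinates on which $\fH$ does not vanish identically. Meets and joins of large multiples of elements of $\fH$ show that $\widehat\fH=\bbZ^J$. So translation by $c$ in (S2) changes the $J$-coordinates of $w$ at will. Neither translation by $c$ nor $\equiv_\fH$ changes the other coordinates.
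\end{proof}

\section{The Catalan, Shi, and Linial graphs}\label{examples}

Let $\fG=\fK=\bbZ$, with no weights, and write $x_d$ for $x_{d\bbZ}$, where $d\geq0$. A component contributes $x_d$ to \eqref{E:X} when $d$ is the greatest common divisor of the gains of its circles. The zero-free chromatic polynomial is the case $x_0=q$, $x_1=x_2=\cdots=0$. The \emph{modular chromatic function} counts proper $\bbZ_q$-colorations; it has $x_d=q$ if $q$ divides $d$ and $x_d=0$ otherwise.

Let $\Phi_n$ have vertices $1,\ldots,n$ and, for each $i<j$, edges from $i$ to $j$ with gains $-1,0,1$ (the \emph{Catalan graph}), or $0,1$ (the \emph{Shi graph}), or $1$ (the \emph{Linial graph}). The two specializations just named are studied for these graphs in \cite{ECR}. We compute all of $X$. In the three cases put, respectively,
\[
R=1+ut,\qquad R=e^{ut},\qquad R=1+\frac{u\,(e^{(1+u)t}-1)}{1+u},
\]
and define power series $F_q(t)$ and $L_q(t)$ by
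\begin{equation}\label{E:F}
\sum_{q\geq1}F_q(t)\frac{u^q}{q}=ut-\log(1-uR),\qquad L_q:=\frac1q\log F_q .
\end{equation}

\begin{prop}\label{families}
The series $L_q$ converge coefficientwise to a series $c_0$ as $q\to\infty$, and
\begin{equation}\label{E:egf}
\sum_{n\geq0}X(\Phi_n)\frac{t^n}{n!}=\exp\sum_{d\geq0}x_dc_d(t),
\end{equation}
where $c_d=\sum_{m\geq1}\mu(m)(L_{md}-c_0)$ for $d\geq1$ and $\mu$ is the arithmetic M\"obius function.
\end{prop}

\begin{proof}
Every induced subgraph of $\Phi_n$ of order $m$ is isomorphic to $\Phi_m$. So the exponential formula, applied to \eqref{E:X}, gives \eqref{E:egf} for some series $c_d$. A circle on $n$ vertices has gain at most $n$ in absolute value, so $t^d$ divides $c_d$.

We claim that $F_q$ is the exponential generating function of the proper $\bbZ_q$-colorations, for every $q\geq1$. We use the cyclic counting of Athanasiadis \cite{Athan}. The edges of gain $1$ say that if a vertex $j\neq i$ has the color following that of $i$, then $j<i$. So a proper coloration cannot use every color unless $q=n=1$. That exception is the term $ut$.

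In any other coloration, $\bbZ_q$ breaks into blocks, each consisting of an unused color and the maximal run of used colors after it, possibly empty. Suppose a given set of $m\geq1$ vertices occupies a run. In the Linial graph its color classes are obtained by cutting the decreasing list of those vertices into nonempty intervals. With $u$ marking colors, this gives $u(1+u)^{m-1}$. In the Shi graph the intervals are singletons, which gives $u^m$. In the Catalan graph, moreover, $m=1$. Thus a block has generating function $uR$. Coverings of $\bbZ_q$ by $k$ blocks contribute $(q/k)[u^q](uR)^k$, as one sees by marking a block and choosing its first color. Summing over $k$ proves the claim.

Substituting the modular values in \eqref{E:egf} now yields
\begin{equation}\label{E:L}
L_q=c_0+\sum_{m\geq1}c_{mq}.
\end{equation}
Since $t^d$ divides $c_d$, we have $L_q\to c_0$, and M\"obius inversion gives $c_d$.
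\end{proof}

\begin{cor}
Let $\alpha=\frac12(1+\sqrt{1+4t})$ and $\rho=(1-\alpha)/\alpha$. For the Catalan graphs,
\[
\sum_{n\geq0}X(\Phi_n)\frac{t^n}{n!}=\alpha^{x_0}(1+t)^{x_1}\exp\sum_{d\geq1}x_d\,\frac{\rho^d-\rho^{2d}}{d}.
\]
\end{cor}

\begin{proof}
Here $1-uR=(1-\alpha u)(1-\alpha\rho u)$. By \eqref{E:F}, $L_q=\log\alpha+\frac1q\log(1+\rho^q)$, with an extra term $\log(1+t)$ when $q=1$. So $c_0=\log\alpha$. The series $c_d=(\rho^d-\rho^{2d})/d$, with the same extra term when $d=1$, satisfy \eqref{E:L}, and that system determines them.
\end{proof}

For example, the Catalan graph of order $2$ has $X=x_0^2-3x_0+x_1+x_2$, as one can also read from its eight edge sets.

\section{Final remarks: Labelled graphs; Nielsen classes}\label{final}

In \cite[Section 3]{ECR} ordinary graphs are labelled, and a vertex of a contraction is named by the set of original vertices it contains. It is asked there whether the chromatic group of the edge minors of one graph injects into the chromatic group of all graphs. With that labelling it does. The map
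\[
\Gamma\mapsto\sum_{S\subseteq E}(-1)^{|S|}\big[(\Gamma/S)\setm E\big]
\]
satisfies deletion-contraction, as one sees by separating the sets that contain a given link. It vanishes on a graph with a loop and is unchanged by simplification, because the relevant terms cancel in pairs. It fixes each edgeless graph. Hence the edgeless graphs are independent in both groups. They span by \cite[Lemma 3.2]{ECR}, so a basis of the first group maps to part of a basis of the second.

We have not classified the Nielsen classes of an arbitrary group. Theorem \ref{main} shows that no description of the Tutte group can avoid them, since for $\fK=\fG$ without weights they are, up to conjugation, its free generators as a ring. Where they are known, as in Corollary \ref{lattice}, the universal invariant can be written out in full.

\end{document}
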